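\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\bA{\mathbf{A}}\def\bh{\mathbf{h}}\def\bR{\mathbf{R}}\def\bS{\mathbf{S}}
\def\bT{\mathbf{T}}\def\bZ{\mathbf{Z}}
\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}\def\cS{\mathcal{S}}
\def\a{\alpha}\def\om{\omega}\def\eps{\epsilon}\def\si{\sigma}\def\vr{\varrho}
\def\d{\partial}\def\la{\langle}\def\ra{\rangle}\def\indc{\mathbf{1}}
\def\Id{\mathrm{Id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Approach to equilibrium for the periodic Lorentz gas]{The exact speed of approach to equilibrium\\ for the periodic Lorentz gas\\ in the Boltzmann-Grad limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
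In the Boltzmann-Grad limit, the periodic Lorentz gas obeys a kinetic equation on an extended phase space. On the two-dimensional torus, Caglioti and Golse proved weak convergence to equilibrium and excluded any $L^2$ rate $o(t^{-3/2})$, and Pieroni proved an $L^2$ bound $O(1/t)$. We find the leading term of the long time asymptotics in every dimension $d\ge2$ and in every $L^p$, $1\le p\le\infty$. For each physically admissible initial datum out of equilibrium, the distance to equilibrium is equivalent to a positive constant times $t^{-1-(1-2/d)(1-1/p)}$. The remainder is $O(t^{-2}\ln t)$ if $d=2$ and $O(t^{-2})$ if $d\ge3$, and both orders are optimal. We also obtain the exact order of decay in the H Theorem, the optimal rate for arbitrary initial data and, in the whole space, strong $L^1$ convergence to a superdiffusive Gaussian local equilibrium.
\end{abstract}

\maketitle

\section{The Lorentz gas and its kinetic equation}

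In the periodic Lorentz gas, a point particle travels at unit speed among balls of radius $r$ centered at the points of a lattice of covolume one in $\bR^d$, and is reflected specularly by each ball that it meets. The Boltzmann-Grad limit is the limit $r\to0$, with time and length measured in units of $r^{1-d}$. It is not described by a linear Boltzmann equation \cite{Golse}. One must add two variables to the position $x$ and the velocity $\om$: the time $s>0$ until the next collision, and the impact parameter $b$ of that collision. The resulting equation was proposed for $d=2$ by Caglioti and Golse (see \cite{CG}), and derived for all $d\ge2$ by Marklof and Str\"ombergsson \cite{MS1,MS2}.

Let $B$ be the open unit ball of $\bR^{d-1}$, identified with that of $\om^\perp$, and let
$$
\cS=\{(\om,b)\,|\,\om\in\bS^{d-1},\ b\perp\om,\ |b|<1\}.
$$
This set carries the measure $d\om\,db$, where $d\om$ is the uniform \emph{probability} measure. A particle with data $(\om,b)$ hits the obstacle where the normal is $\mathbf n=b-\sqrt{1-|b|^2}\,\om$. The scattering map is $\Theta(\om,b)=(\om^+,b^+)$, with $\om^+=\om-2(\om\cdot\mathbf n)\mathbf n$ and $b^+=\mathbf n-(\mathbf n\cdot\om^+)\om^+$. It is a bijection of $\cS$ preserving $|b|$ and $d\om\,db$. The kinetic equation for $F\equiv F(t,x,\om,b,s)$ is
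\begin{equation}\label{Eq}
(\d_t+\om\cdot\nabla_x-\d_s)F=\int_Bk(s,b,b')F(t,x,\Theta^{-1}(\om,b'),0)\,db'.
\end{equation}
Here $k(s,b,b')=\Phi_{\mathbf 0}(s,b,-b')$ in the notation of \cite{MS3}. For $d=2$, it is the function $2P(2s,h|h')$ of \cite{CG}. We write $F(t)=K_tF^{in}$ for the mild solution with initial datum $F^{in}$; see \eqref{Mild}. The equilibrium is
$$
E(s,b)=\int_s^\infty\!\!\int_Bk(\xi,b,b')\,db'd\xi .
$$
A cloud of particles with initial density $f(x,\om)$ corresponds to $F^{in}=fE$. The Boltzmann-Grad limit of its density at time $t$ is $\iint K_t(fE)\,ds\,db$.

The long time behavior of \eqref{Eq} was first studied in \cite{CG}, for $d=2$ and $x\in\bT^2$. Theorem 3.4 there states that $K_t(fE)$ converges to a multiple of $E$ in $L^\infty$ weak-*, and Theorem 3.5 that no estimate with rate $o(t^{-3/2})$ can hold in $L^2$. The closest earlier work is that of Pieroni \cite{Pieroni}, also for $d=2$. She proves strong convergence in $L^p$ for $p<\infty$, and an upper bound $O(1/t)$ in $L^2$. She obtains the same bound in every $L^p$ for data independent of $x$, and for each Fourier mode separately. Her method is based on Fourier series in $x$. For general $x$-dependent data it gives no rate when $p\ne2$, and only weak-* convergence when $p=\infty$. We know of no earlier result on the rate in dimension $d\ge3$.

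The present paper replaces these bounds by asymptotic formulas, valid for all $d$ and $p$. The results on the torus are stated in section 2, and the result in the whole space in section 3. Section 4 contains the splitting of the collision operator on which all the proofs rest.

\section{Main Results I: The Torus}

Except in sections \ref{S-Whole} and \ref{S-PfWhole}, $x\in\bT^d=\bR^d/\bZ^d$. We set $X=\bT^d\times\cS$ and $Z=X\times\bR_+$. The integral of $F$ over $Z$ is denoted $\la F\ra$, and that of $f$ over $\bT^d\times\bS^{d-1}$ is denoted $\la f\ra$. The positive constants $c,C$ depend only on $d$, unless stated otherwise. For $t\ge0$,
$$
\a=\frac2d,\qquad w(t)=\frac1{(1+t)^2},\qquad
\ell(t)=\begin{cases}\ln(2+t)&\text{if }d=2,\\ 1&\text{if }d\ge3.\end{cases}
$$

\subsection{The collision kernel}
We use the following known facts. The numbers refer to \cite{MS3}.

\smallskip\noindent
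(K1) The kernel $k\ge0$ is symmetric in $(b,b')$ and invariant under the simultaneous action of $O(d-1)$ on $b$ and $b'$. One has $E(0,b)=1$ and $\iint E\,ds\,db=1$. (Section 1.1; see also \cite[section 3]{MT}.)

\smallskip\noindent
(K2) There is $\delta>0$ such that $k(s,b,b')\ge c$ for $s\le\delta$ and all $b,b'$. (Theorem 1.1.)

\smallskip\noindent
(K3) There is $C_0\ge2$ such that, with
$$
B_s=\{b\in B\,|\,1-|b|\le C_0(1+s)^{-\a}\},\qquad \cE(s,b)=(1+s)^{\a-2}\indc_{B_s}(b),
$$
one has $k(s,b,b')\le C\cE(s,b)\indc_{B_s}(b')$. (For $d\ge3$, see Theorems 1.1, 1.8, 1.9 and Proposition 1.10; the last two are due to Str\"ombergsson \cite{St}. For $d=2$ this follows from the explicit formula for $k$.)

\smallskip\noindent
(K4) There is a bounded continuous function $e_d\ge0$ on $(0,\infty)$, not identically zero and with bounded support, such that, uniformly in $b$,
$$
E(s,b)=s^{\a-2}e_d\big(s^\a(1-|b|)\big)+O(s^{-2}\ln s)\qquad\text{as }s\to\infty.
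$$
For $d=2$ the error is $O(s^{-2})$, and $e_2(y)=\frac3{2\pi^2}(1-y)_+^2$. Moreover
$$
\int_BE(s,b)\,db\sim\frac{c_d}{s^2},\qquad c_d=\frac{2^{1-d}|B|}{d(d+1)\zeta(d)}.
$$
(Theorems 1.11 and 1.13.)

\smallskip
The sets $B_s$ decrease with $s$, and $|B_s|\le C(1+s)^{-\a}$. Hence
\begin{equation}\label{Env}
E\le C\cE,\qquad \int_B\cE(s,b)\,db+\int_Bk(s,b,b')\,db'\le Cw(s).
\end{equation}
The proportion of particles which have not collided by time $t$ is
$$
\Lambda(t)=\int_t^\infty\!\!\int_BE\,db\,ds\sim\frac{c_d}t .
$$

For a function $\psi$ on $X$, let $\bA\psi$ be its conditional expectation given $|b|$, that is, its average over $x$, $\om$ and the direction of $b$. We call $\psi$ \emph{radial} if $\bA\psi=\psi$. We set $[\psi]_p=(\bA|\psi|^p)^{1/p}$ and $[\psi]_\infty=\lim_{p\to\infty}[\psi]_p$. Remainders are measured in the norm
$$
\tn{F}_p=\big\|[F]_p\big\|_{L^1(\bR_+\times B)}+\big\|[F]_p\big\|_{L^\infty(\bR_+\times B)}.
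$$
By the H\"older and Minkowski inequalities, it dominates both $\|F\|_{L^p(Z)}$ and the norm of $\iint F\,ds\,db$ in $L^p(\bT^d\times\bS^{d-1})$.

\subsection{Speed of approach to equilibrium}

\begin{Thm}\label{T-Main}
Let $d\ge2$, $1\le p\le\infty$ and $f\in L^p(\bT^d\times\bS^{d-1})$. Set $\tilde f=f-\la f\ra$. Then, for all $t\ge0$,
$$
K_t(fE)=\la f\ra E(s,b)+\tilde f(x-t\om,\om)E(s+t,b)+R(t),
$$
with
$$
\tn{R(t)}_p\le C\,\frac{\ell(t)}{(1+t)^2}\,\|\tilde f\|_{L^p}.
$$
\end{Thm}

Caglioti and Golse obtained their lower bound from the particles which have not yet collided. The theorem says that these particles account for the whole deviation from equilibrium, at leading order.

\begin{Cor}\label{C-Rate}
As $t\to\infty$,
$$
\|K_t(fE)-\la f\ra E\|_{L^p(Z)}=(c_{d,p}+o(1))\,\frac{\|\tilde f\|_{L^p}}{t^{\gamma}},\qquad
\gamma=1+\Big(1-\frac2d\Big)\Big(1-\frac1p\Big),
$$
where the $o(1)$ is uniform in $f$, and
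$$
c_{d,p}^p=\frac{(d-1)|B|}{\gamma p}\int_0^\infty e_d(y)^pdy\quad(p<\infty),\qquad c_{d,\infty}=\sup e_d .
$$
For $d=2$, one has $\gamma=1$, $c_{2,p}=\frac3{2\pi^2}\big(\frac2{p(2p+1)}\big)^{1/p}$ and $c_{2,\infty}=\frac3{2\pi^2}$.

For all $d$ and $p$, the particle density satisfies
$$
\Big\|\iint K_t(fE)\,ds\,db-\la f\ra\Big\|_{L^p}=\big(\Lambda(t)+O(\ell(t)w(t))\big)\|\tilde f\|_{L^p}.
$$
\end{Cor}

In the setting of \cite{CG}, the $L^2$ distance to equilibrium is thus equivalent to $\frac{3}{2\sqrt5\,\pi^2t}\|\tilde f\|_{L^2}$ for every nonconstant $f$. The order of the remainder cannot be improved, for any $d$ or $p$.

\begin{Prop}\label{P-Opt}
For $f(x,\om)=\om_1$, every $d\ge2$ and every $p\in[1,\infty]$,
$$
\limsup_{t\to\infty}\frac{t^2}{\ell(t)}\|R(t)\|_{L^p(Z)}>0 .
$$
\end{Prop}

\subsection{The H Theorem with a rate}
Relative entropies are nonincreasing along \eqref{Eq}; see \cite[Theorem 3.3]{CG}. They all decay at the same speed.

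\begin{Thm}\label{T-H}
Let $\bh\ge0$ be a continuous convex function on $\bR_+$ vanishing only at $1$. Let $f\ge0$ satisfy $\la f\ra=1$ and $\la\bh(f)\ra<\infty$. Set $H(t)=\int_Z\bh(K_t(fE)/E)E$. Then
$$
H(t)\le\big(\Lambda(t)+C\ell(t)w(t)\big)H(0).
$$
If $f$ is not constant, then $\liminf_{t\to\infty}tH(t)>0$.
\end{Thm}

\subsection{General initial data}
Let $S_tF(x,\om,b,s)=F(x-t\om,\om,b,s+t)$ be the evolution without the gain term. The next statement applies in particular if $|F^{in}|\le CE$, or if $F^{in}$ is bounded and supported in $\{s\le1\}$.

\begin{Thm}\label{T-Dom}
Let $1\le p\le\infty$ and assume that $[F^{in}]_p\le\cE$. Set $G=F^{in}-\la F^{in}\ra E$. Then
$$
\tn{K_tF^{in}-\la F^{in}\ra E-S_tG+\la S_tG\ra E}_p\le C\,\frac{\ln(2+t)}{(1+t)^2}.
$$
\end{Thm}

This formula is the analogue for \eqref{Eq} of the expansions of correlations found by Sarig \cite{Sarig} and Gou\"ezel \cite{Gouezel} in operator renewal theory. Without any decay assumption, we have the following extension of Pieroni's bounds to all $d$ and $p$. We write $\|F\|_{L^1\cap L^p}=\|F\|_{L^1(Z)}+\|F\|_{L^p(Z)}$.

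\begin{Thm}\label{T-All}
For $1\le p\le\infty$ and $F^{in}\in L^1\cap L^p(Z)$,
$$
\|K_tF^{in}-\la F^{in}\ra E\|_{L^p(Z)}\le\frac{C}{1+t}\|F^{in}\|_{L^1\cap L^p}+C\|F^{in}\indc_{s>t/2}\|_{L^1\cap L^p}.
$$
\end{Thm}

The rate $1/t$ is optimal here for all $d$ and $p$. Indeed, let $F^{in}$ be bounded, of mass one and supported in $\{s\le1\}$. For $t>1$, Theorem \ref{T-Dom} gives $K_tF^{in}-E=\Lambda(t)E-S_tE+O(t^{-2}\ln t)$, and $S_tE$ vanishes on $\{|b|\le\frac12\}$ for large $t$. When $d\ge3$ and $p>1$, the physical data $fE$ therefore relax strictly faster than these data.

\section{Main Results II: The Whole Space}\label{S-Whole}

For $x\in\bR^d$, Marklof and T\'oth \cite{MT} proved a central limit theorem and an invariance principle for the position, with normalization $\sqrt{t\ln t}$. For $d=2$, Pieroni \cite[Theorem 1.4]{Pieroni} proved that solutions tend to zero weakly in $x$. We obtain the asymptotic profile of the full distribution function in the strong topology. Let $\cG$ be the standard Gaussian density on $\bR^d$.

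\begin{Thm}\label{T-Whole}
Let $d\ge2$, $F^{in}\in L^1(\bR^d\times\cS\times\bR_+)$ and $\si_t^2=\frac{c_d}{d}\,t\ln t$. Then
$$
\big\|K_tF^{in}-\la F^{in}\ra\,\si_t^{-d}\,\cG(x/\si_t)E(s,b)\big\|_{L^1(\bR^d\times\cS\times\bR_+)}\to0\qquad\text{as }t\to\infty .
$$
\end{Thm}

The variance agrees with that in \cite{MT}, whose limit theorems are not used in the proof. We do not obtain a rate in Theorem \ref{T-Whole}. All our results concern the limiting equation \eqref{Eq}. For local limit theorems for the planar billiard with $r>0$, see \cite{SV,BBT}.

\section{A splitting of the collision flux}

As in \cite{Pieroni}, we study the trace of $F$ at $s=0$, which solves a renewal equation. We apply to that equation a Doeblin minorization, with the splitting device of Athreya--Ney \cite{AN} and Nummelin \cite{Nummelin}; see \cite{CCEY} for Doeblin's method in kinetic theory. Two features of \eqref{Eq} make the outcome sharp. The part which is split off vanishes identically for the data $\tilde fE$. And all $L^p$ estimates reduce to pointwise bounds on functions of $(t,|b|)$.

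\subsection{The renewal equation}
Functions of time are extended by zero to $t<0$, unless stated otherwise, and $*$ is the convolution in time. For $\psi$ defined on $X$, set
$$
T_t\psi=\psi(x-t\om,\om,b),\qquad
\Gamma(\xi)\psi=\int_Bk(\xi,b,b')\psi(x,\Theta^{-1}(\om,b'))\,db',\qquad \Pi\psi=\int_X\psi .
$$
By \eqref{Env} and Schur's test, $\Gamma(\xi)$ has norm at most $Cw(\xi)$ on each $L^p(X)$. For $\psi$ depending also on time, set
$$
P\psi(t)=\int_0^\infty T_\xi\Gamma(\xi)\psi(t-\xi)\,d\xi,\qquad
\cJ_t\psi(s)=\int_0^tT_{t-\tau}\Gamma(s+t-\tau)\psi(\tau)\,d\tau .
$$
The mild solution of \eqref{Eq} is
\begin{equation}\label{Mild}
K_tF^{in}=S_tF^{in}+\cJ_t\mu,\qquad \mu=g+P\mu,\qquad g(t)=T_tF^{in}|_{s=t}.
\end{equation}
The equation for $\mu$ is of Volterra type with a bounded kernel. Its unique locally integrable solution is $\sum_{j\ge0}P^jg$. By (K1),
\begin{equation}\label{Mass}
\begin{gathered}
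\cJ_t1=E-S_tE,\qquad K_tE=E,\\
\la\cJ_t\psi\ra=\int_0^t\!\!\int_XE(t-\tau,b)\psi(\tau)\,d\tau=\int_0^t\Pi(\Id-P)\psi\,d\tau .
\end{gathered}
\end{equation}
In particular $K_t$ preserves mass.

The operators $T_t$, $\Gamma(\xi)$ and their adjoints map radial functions to radial functions. Hence $T_t$, $\Gamma(\xi)$, $P$ and $\cJ_t$ commute with the orthogonal projection $\bA$.

\begin{Lem}\label{L-Holder}
If $\cM$ is an operator with nonnegative kernel which commutes with $\bA$, then $[\cM\psi]_p\le\cM[\psi]_p$ for $1\le p\le\infty$.
\end{Lem}

\begin{proof}
Let $\rho=[\psi]_p$. If $p=\infty$, use $|\psi|\le\rho$. Otherwise H\"older's inequality gives $|\cM\psi|^p\le(\cM\rho)^{p-1}\cM(|\psi|^p\rho^{1-p})$, with $0/0=0$. The function $\cM\rho$ is radial and $\bA(|\psi|^p\rho^{1-p})=\rho$. Applying $\bA$, we get $[\cM\psi]_p^p\le(\cM\rho)^p$.
\end{proof}

\subsection{The minorization}

\begin{Lem}\label{L-Doeblin}
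There are $n\ge3$, $\eta\in(0,1)$ and an interval $I\subset(0,\infty)$ of length one such that, for every $\psi\ge0$ on $\bR\times\bR^d\times\cS$,
$$
P^n\psi(t,x,\om,b)\ge\frac\eta{|B|}\int_I\int_{[-\frac12,\frac12)^d}\int_\cS\psi(t-\tau,x-y,\om',b')\,d\om'db'\,dy\,d\tau .
$$
\end{Lem}

\begin{proof}
Starting from $\om_0=\om$, choose $b_i'$ uniformly in the unit ball of $\om_{i-1}^\perp$ and set $(\om_i,b_i)=\Theta^{-1}(\om_{i-1},b_i')$. Let the $\xi_i$ be uniform on $[0,\delta]$, independent of each other and of this chain. By (K2),
$$
P^n\psi(t,x,\om,b)\ge c^n\,\mathbf E\,\psi\big((t,x)-Y,\om_n,b_n\big),\qquad Y=\sum_{i=1}^n\xi_i\,(1,\om_{i-1}).
$$
The transition density of $(\om_i)$ is a multiple of the hard sphere cross-section $|\om_i-\om_{i-1}|^{3-d}$. Its two-step transition density is therefore bounded below by a positive constant.

Let $v_0,\dots,v_d$ be the vertices of a regular simplex inscribed in $\bS^{d-1}$. The vectors $(1,v_j)$ form a basis of $\bR^{1+d}$. Hence there are caps $U_j$ around $v_j$ and a radius $\rho>0$ with the following property. For any $v_j'\in U_j$, a sum $\sum_{j=0}^d\xi_j(1,v_j')$, with independent $\xi_j$ uniform on $[0,\delta]$, has density at least $c$ on the ball of radius $\rho$ centered at $z_0=(\frac12\delta(d+1),0)$. For $N\ge2$, a sum of $N$ independent such vectors then has density at least $c_N>0$ on the ball of radius $N\rho/2$ centered at $Nz_0$.

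Fix $N\ge2$ with $N\rho/2\ge\sqrt2+\sqrt{1+d}$, and set $M=N(d+1)$, $n=2M+3$. Let $\Omega$ be the event that
$$
\om_{2j}\in U_{j\bmod(d+1)}\ \text{ for }1\le j\le M,\qquad
\xi_i\le1/n\ \text{ for }i\notin\{3,5,\dots,2M+1\}.
$$
On $\Omega$, the short flights contribute a vector of norm at most $\sqrt2$ to $Y$. So, conditionally on all variables other than $\xi_3,\xi_5,\dots,\xi_{2M+1}$, the vector $Y$ has density at least $c_N$ on $I\times[-\frac12,\frac12)^d$. Here $I$ is the unit interval starting at $\frac12N\delta(d+1)$.

By the two-step bound, the law of $\om_{n-1}=\om_{2M+2}$ restricted to $\Omega$ dominates a positive multiple of $d\om$, uniformly in $\om_0$. Since $\Theta$ preserves the measure, the law of $(\om_n,b_n)$ restricted to $\Omega$ dominates a positive multiple of $d\om\,db$. This proves the lemma.
\end{proof}

Set $u=\frac\eta{|B|}\indc_I$. Applied to periodic functions, the lemma shows that on the torus
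$$
Q\psi:=P^n\psi-u*\Pi\psi
$$
satisfies $0\le Q\le P^n$. Define
$$
V=\sum_{j\ge0}Q^j,\qquad W=(\Id+P+\dots+P^{n-1})V .
$$
These operators are positive, and they commute with $\bA$ and with time translations. Moreover $\Id\le W\le\sum_jP^j$, and
\begin{equation}\label{Split}
(\Id-P)W\psi=(\Id-P^n)V\psi=\psi-u*\Pi V\psi .
\end{equation}
Put $\phi=Wu$, $\vr=\Pi Vu$ and $\beta=\Pi Vg$. By \eqref{Split}, the solution of \eqref{Mild} is
\begin{equation}\label{Flux}
\mu=Wg+\phi*a,\qquad a=\sum_{j\ge0}\vr^{*j}*\beta .
\end{equation}

\subsection{Pointwise estimates}
We shall often use that $w*w\le Cw$, and the same inequality with $\ell w$ or $w\ln(2+\cdot)$ in place of one factor $w$ and of the right hand side. For radial $\psi\ge0$, set
$$
M_t\psi=\int_0^t\!\!\int_B\cE(t-\tau,b)\psi(\tau,b)\,db\,d\tau\le C\,\big(w*\|\psi\|_{L^\infty(X)}\big)(t).
$$

\begin{Lem}\label{L-Est}
The following bounds hold, with $\cE$ regarded as a function of $(t,b)$.

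\noindent
(a) $Pw+Vw+Ww\le Cw$.

\noindent
(b) $\tn{\cJ_t\psi}_p\le CM_t[\psi]_p$.

\noindent
(c) $V\cE\le\cE+Cw$, $\ W\cE\le\cE+C\ell w$, and $M_tW\cE\le C\ell(t)w(t)$.

\noindent
(d) $\|V\psi(t)\|_{L^p(X)}+\|W\psi(t)\|_{L^p(X)}\le C(h+w*h)(t)$, where $h(t)=\|\psi(t)\|_{L^p(X)}$.
\end{Lem}

\begin{proof}
(a) For $T\ge3$, let $w_T(t)=(T+|t|)^{-2}$ on the whole real line. By (K1) and \eqref{Env},
$$
|Pw_T-w_T|(t)\le C\int_0^\infty w(\xi)\,|w_T(t-\xi)-w_T(t)|\,d\xi .
$$
Let $L=T+|t|$. For $\xi\le L/2$ the difference is at most $C\xi L^{-3}$, so this range contributes at most $CL^{-3}\ln L$. The range $\xi>L/2$ contributes at most $CL^{-2}\int w_T+CL^{-3}\le CL^{-2}/T$. Hence $Pw_T\le(1+\eps_T)w_T$ with $\eps_T=C\ln T/T$. Also $u*\Pi w_T\ge(\eta-\eps_T)w_T$. Fixing $T$ large, we obtain $Qw_T\le(1-\frac\eta2)w_T$, and so $Vw_T\le\frac2\eta w_T$. As $w$ and $w_T$ are comparable on $\bR_+$, (a) follows.

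(b) By Lemma \ref{L-Holder} we may assume that $\psi$ is radial and nonnegative. Since $k(s+\xi,b,b')\le C\cE(\xi,b')$, we have
\begin{equation}\label{Sup}
P\psi(t)\le CM_t\psi,\qquad\cJ_t\psi\le CM_t\psi .
\end{equation}
The $L^1$ bound follows from \eqref{Mass} and $E\le C\cE$.

(c) For $0\le\tau\le t$ we have $|B_\tau\cap B_{t-\tau}|\le C(1+t)^{-\a}$. Therefore
$$
P\cE(t)\le CM_t\cE\le Cw(t)\int_0^t(1+\xi)^{\a-2}d\xi\le C\ell(t)w(t).
$$
Similarly, by (K3),
$$
P^2\cE(t)\le C\int_{\xi_1+\xi_2+\xi_3=t}\frac{\prod_{i=1}^3(1+\xi_i)^{\a-2}}{(1+\xi_1\vee\xi_2)^\a(1+\xi_2\vee\xi_3)^\a}.
$$
Where $\xi_1$ is the largest variable, the integrand is at most $Cw(t)(1+\xi_2)^{\a/2-2}(1+\xi_3)^{\a/2-2}$, whose integral is at most $Cw(t)$. The case of $\xi_3$ is symmetric. The region where $\xi_2$ is the largest contributes at most $C(1+t)^{-2-\a}\ell(t)^2$. Thus $P^2\cE\le Cw$, and by (a),
\begin{equation}\label{P2}
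P^j\cE\le Cw\qquad\text{for }2\le j\le n .
\end{equation}
Now $V\cE=\cE+VQ\cE\le\cE+VP^n\cE\le\cE+Cw$. It follows that $W\cE\le\cE+P\cE+Cw\le\cE+C\ell w$. The last bound in (c) follows from those on $M_t\cE$ and $w*(\ell w)$.

(d) For radial $\psi\ge0$, (K3) gives $P\psi\le C\,\cE*\Pi\psi$. By \eqref{P2} and translation invariance, $Q\psi\le P^n\psi\le Cw*\Pi\psi$. Then $V\psi\le\psi+Cw*\Pi\psi$ by (a). For general $\psi$, apply this to $[\psi]_p$, and use Lemma \ref{L-Holder} and $\Pi[\psi]_p\le Ch$. The bound on $W$ follows, since $\|P\psi\|_{L^p(X)}\le Cw*h$.
\end{proof}

\section{Proof of Theorems \ref{T-Main} and \ref{T-H}}

\subsection{Proof of Theorem \ref{T-Main} and Corollary \ref{C-Rate}}
Since $K_tE=E$, it is enough to consider $F^{in}=\tilde fE$. Then $g=\tilde f(x-t\om,\om)E(t,b)$, so that
$$
\bA g=0,\qquad[g]_p=\|\tilde f\|_{L^p}E .
$$
Hence $\beta=\Pi\bA Vg=\Pi V\bA g=0$, and \eqref{Flux} reduces to $\mu=Wg$. Thus $R(t)=\cJ_tWg$. By Lemmas \ref{L-Holder} and \ref{L-Est},
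$$
\tn{R(t)}_p\le CM_tW[g]_p\le C\|\tilde f\|_{L^p}M_tW\cE\le C\ell(t)w(t)\|\tilde f\|_{L^p}.
$$
This proves the theorem.

The term $\tilde f(x-t\om,\om)E(s+t,b)$ has norm $\|\tilde f\|_{L^p}\|E\indc_{s>t}\|_{L^p}$. For $p<\infty$, (K3), (K4) and the substitution $y=s^\a(1-|b|)$ give
$$
\int_BE(s,b)^pdb\sim(d-1)|B|\,s^{-\gamma p-1}\int_0^\infty e_d(y)^pdy,
$$
because $\gamma p+1=(2-\a)p+\a$. For $p=\infty$, we have $\|E\indc_{s>t}\|_{L^\infty}\sim t^{\a-2}\sup e_d$. In all cases $\|E\indc_{s>t}\|_{L^p}\sim c_{d,p}t^{-\gamma}$. Since $\gamma<2$, the remainder is negligible. The last statement of the corollary follows by integrating the expansion in $(s,b)$. \qed

\subsection{Proof of Theorem \ref{T-H}}
Define a positive operator by
$$
\cM_tf=S_t(fE)+\cJ_tWg_f,\qquad g_f(\tau)=f(x-\tau\om,\om)E(\tau,b).
$$
Since $W\le\sum_jP^j$, we have $\cM_t1\le K_tE=E$. Also $\bA\cM_tf=\la f\ra\cM_t1$. The preceding proof shows that
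$$
K_t(fE)=E+\cM_t(f-1)=(E-\cM_t1)+\cM_tf .
$$
Thus $K_t(fE)/E$ is an average of the constant $1$ and of values of $f$. Jensen's inequality gives $E\,\bh(K_t(fE)/E)\le\cM_t\bh(f)$. Integrating over $Z$ and using Lemma \ref{L-Est},
$$
H(t)\le\la\bh(f)\ra\,\la\cM_t1\ra\le H(0)\big(\Lambda(t)+C\ell(t)w(t)\big).
$$

For the lower bound, let $\theta>0$ be the measure of $\{f>1\}$, and let $D_t=\{s>t,\ f(x-t\om,\om)>1\}$. Then $\int_{D_t}E=\theta\Lambda(t)$. By Theorem \ref{T-Main} with $p=1$,
$$
\int_{D_t}\big(K_t(fE)-E\big)=\tfrac12\|f-1\|_{L^1}\Lambda(2t)+o(1/t).
$$
Jensen's inequality on $D_t$ yields $\liminf tH(t)\ge c_d\,\theta\,\bh\big(1+\|f-1\|_{L^1}/4\theta\big)>0$. \qed

\section{Proof of Proposition \ref{P-Opt}}

Here $g=\om_1E(t,b)$. Let $\nu=\mu-g=(W-\Id)g$. Since $W-\Id\ge0$, Lemma \ref{L-Est}(c) gives $|\nu|\le C\ell w$. For $0\le s_1<s_2$ and any $\psi$, the change of variables $\Theta$ gives
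\begin{equation}\label{Test}
\int_{s_1}^{s_2}\!\!\int_X\om_1\cJ_t\psi
=\int_0^t\!\!\int_X\om_1^+\psi(\tau)\big(E(s_1+t-\tau,b)-E(s_2+t-\tau,b)\big)d\tau .
\end{equation}
By rotation invariance, $\bA(\om_1\om_1^+)=\frac1d\,\om\cdot\om^+=\frac1d(2|b|^2-1)$. This is at least $\frac1{2d}$ on $B_t$ when $t$ is large.

\smallskip\noindent
\emph{The case $d=2$.} Take $\psi=\mu$, $s_1=t$ and $s_2=2t$. The difference in \eqref{Test} is nonnegative and at most $E(t,b)$. As $\ell w$ is integrable, $\nu$ contributes $O(t^{-2})$.

In the contribution of $g$, the integrand is nonnegative after applying $\bA$. Restrict it to $1-|b|\le1/(6t)$ and $\tau_0\le\tau\le t$, with $\tau_0$ a large constant. By (K4) with the explicit $e_2$, in that region $E(\tau,b)\ge c/\tau$ and the difference is at least $c/t$. So $g$ contributes at least $ct^{-2}\ln t$.

On $\{t\le s\le2t\}$, the function $R(t)=\cJ_t\mu$ is supported in $\{b\in B_t\}$, and this part of $Z$ has bounded measure. By H\"older's inequality, $\|R(t)\|_{L^p}\ge ct^{-2}\ln t$ for large $t$.

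\smallskip\noindent
\emph{The case $d\ge3$.} Now $\|\mu(t)\|_{L^1(X)}\le Cw(t)$. Let $r(t)=\|R(t)\indc_{s\le\delta}\|_{L^1}$, so that $r(t)\le C\|R(t)\|_{L^p}$. Let $0<\eps\le\delta/2$, and $\mu^t(\tau)=\mu(t+\tau)\indc_{\tau\ge0}$. Splitting the time integrals at $t$, we have for $\tau\ge0$
$$
R(t+\eps)=S_\eps R(t)+\cJ_\eps\mu^t,\qquad \nu(t+\tau)=T_\tau R(t)|_{s=\tau}+P\mu^t(\tau).
$$
The second identity gives $\int_0^\eps\|\nu(t+\tau)\|_{L^1}d\tau\le r(t)+C\eps^2t^{-2}$.

Apply \eqref{Test} to $\cJ_\eps\mu^t$, with $s_1=0$ and $s_2=\delta/2$. By the first identity, the left hand side is at most $r(t+\eps)+r(t)$. By (K2), the difference on the right hand side lies in $[c,1]$, with $c$ independent of $\eps$. So by (K4), $g$ contributes at least $c\eps t^{-2}$. Hence
$$
r(t+\eps)+2r(t)\ge(c\eps-C\eps^2)\,t^{-2}
$$
for large $t$. Fixing $\eps$ small concludes the proof. \qed

\section{Proof of Theorems \ref{T-Dom} and \ref{T-All}}

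For general data we must control the term $\phi*a$ in \eqref{Flux}. For an integrable function $h$ of time, we write $\bar h(t)=\int_t^\infty h$ for $t\ge0$.

\subsection{The scalar renewal equation}
The operator $P$ preserves $\int\Pi\psi\,dt$, and $Q$ multiplies it by $1-\eta$. Likewise, if $\int\psi\,dt$ is constant on $X$, then $P$ preserves this constant and $Q$ multiplies it by $1-\eta$. Therefore
\begin{equation}\label{Int}
\int Vu\,dt=\frac1{|B|},\qquad\int\phi\,dt=\frac n{|B|},\qquad\int\vr=1,\qquad\int\beta=\frac{\la F^{in}\ra}\eta .
\end{equation}
Since $u\le Cw$, Lemma \ref{L-Est}(a) gives $\phi+\vr\le Cw$. By \eqref{Mass} and \eqref{Split},
$$
\eta\,(\indc_I*\bar\vr)(t)=\la\cJ_t\phi\ra=\int_0^t\!\!\int_BE(t-\tau,b)\phi(\tau,b)\,db\,d\tau\le Cw(t).
$$
As $\bar\vr$ is nonincreasing, this bounds $\bar\vr$. Integrating the identity in $t$ gives the mean of $\vr$. Thus
\begin{equation}\label{Mean}
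\bar\vr\le Cw,\qquad\bar\tau:=\int t\vr(t)\,dt=\int\bar\vr=\frac n{\eta|B|}.
\end{equation}

\begin{Lem}\label{L-Ren}
There is a radial function $L$, with $|L|\le Cw$ and $\int L\,dt=\eta$, such that $\phi*a=L*(\beta-\bar\beta)$ whenever $\la F^{in}\ra=0$.
\end{Lem}

\begin{proof}
Let $\delta_0$ be the Dirac mass at $t=0$, and $h=\bar\vr-\vr$, so that $|h|\le Cw$. We have $(\delta_0-\vr)*a=\beta$. Integrating in time and using $\int\beta=0$ gives $\bar\vr*a=-\bar\beta$. Hence $(\delta_0+h)*a=\beta-\bar\beta$.

The Laplace transform of $\delta_0+h$ is $(1-\tilde\vr(\lambda))(1+1/\lambda)$, where $\tilde\vr$ is that of $\vr$. It equals $\bar\tau$ at $\lambda=0$. It does not vanish elsewhere in $\{\operatorname{Re}\lambda\ge0\}$, because $\vr$ is a probability density. By the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, $\delta_0+h$ has a convolution inverse $\rho=\delta_0+\kappa$ with $\kappa\in L^1(\bR_+)$. Its total mass is $1/\bar\tau$.

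The function $\kappa=-\rho*h$ is bounded. Multiplication by $t$ is a derivation for the convolution product. Applying it twice to $(\delta_0+h)*\rho=\delta_0$, we find
$$
t^2\kappa=2\rho^{*3}*(th)*(th)-\rho^{*2}*(t^2h).
$$
The right hand side is bounded, since $th\in L^2$ and $t^2h\in L^\infty$. So $|\kappa|\le Cw$. The function $L=\rho*\phi$ has the required properties, by \eqref{Int} and \eqref{Mean}.
\end{proof}

\subsection{Proof of Theorem \ref{T-Dom}}
We have $[G]_p\le C\cE$ and $K_tF^{in}-\la F^{in}\ra E=K_tG$. We apply \eqref{Flux} to the datum $G$, for which $[g]_p\le C\cE$. Put $m(t)=\la S_tG\ra=\int_t^\infty\Pi g$, so that $m(0)=0$. By Lemmas \ref{L-Holder} and \ref{L-Est},
$$
\tn{\cJ_tWg}_p\le C\ell(t)w(t),\qquad|\beta|\le C\,\Pi V\cE\le Cw .
$$
By \eqref{Mass} and \eqref{Split}, $\la\cJ_tWg\ra=-m+\eta\,\indc_I*\bar\beta$. Since $|\beta|\le Cw$, this gives $\eta\bar\beta=m+O(\ell w)$.

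Let $v$ be any function with $|v|\le C/(1+t)$ and $|v'|\le Cw$. Splitting the integral at $\tau=t/2$ shows that
\begin{equation}\label{Slow}
\int_0^tw(t-\tau)\,|v(\tau)-v(t)|\,d\tau\le Cw(t)\ln(2+t).
\end{equation}
With $v=\bar\beta$, this and Lemma \ref{L-Ren} give, uniformly on $X$,
$$
\phi*a=-\eta\bar\beta+O(w\ln(2+t))=-m+O(w\ln(2+t)).
$$
By Lemma \ref{L-Est}(b), the error contributes $O(w(t)\ln(2+t))$ to $\cJ_t\mu$ in the norm $\tn{\cdot}_p$. Finally, by \eqref{Mass},
$$
\cJ_tm=m(t)E-m(t)S_tE+\cJ_t\big(m-m(t)\big).
$$
The second term on the right is $O(w(t))$, because $\tn{S_tE}_p\le C/(1+t)$. The third is $O(w(t)\ln(2+t))$, by Lemma \ref{L-Est}(b) and \eqref{Slow} with $v=m$. Thus $K_tG=S_tG-m(t)E+O(w(t)\ln(2+t))$, as claimed. \qed

\subsection{Proof of Theorem \ref{T-All}}
Since $\|E\indc_{s>t/2}\|_{L^1\cap L^p}\le C/(1+t)$, we may subtract $\la F^{in}\ra E$ and assume that $\la F^{in}\ra=0$. Let $h_p(\tau)=\|F^{in}|_{s=\tau}\|_{L^p(X)}=\|g(\tau)\|_{L^p(X)}$. We estimate the three terms of
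$$
K_tF^{in}=S_tF^{in}+\cJ_tWg+\cJ_t\big(L*(\beta-\bar\beta)\big).
$$
The first has norm $\|F^{in}\indc_{s>t}\|_{L^p}$. For the second, Lemma \ref{L-Est}(d) and $w*w\le Cw$ give
$$
\|\cJ_tWg(s)\|_{L^p(X)}\le C\int_0^tw(s+t-\tau)h_p(\tau)\,d\tau .
$$
Split the integral at $\tau=t/2$ and apply Young's inequality in $s$. Since $\int_{t/2}^\infty w\le2/(1+t)$, we get
$$
\|\cJ_tWg\|_{L^p(Z)}\le\frac C{1+t}\|F^{in}\|_{L^p}+C\|F^{in}\indc_{s>t/2}\|_{L^p}.
$$
For the third term, Lemma \ref{L-Est}(d) gives $|\beta|\le C(h_1+w*h_1)$, and so
$$
|\bar\beta(\tau)|\le C\int_0^\infty\frac{h_1(\si)\,d\si}{1+(\tau-\si)_+}.
$$
Convolution with $w$ preserves this last bound, up to a constant. By Lemma \ref{L-Est}(b), the third term has norm at most
$$
C\,w*(|\beta|+|\bar\beta|)(t)\le C\int_0^\infty\frac{h_1(\si)\,d\si}{1+(t-\si)_+}
\le\frac C{1+t}\|F^{in}\|_{L^1}+C\|F^{in}\indc_{s>t/2}\|_{L^1}.
$$
This completes the proof. \qed

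\section{Proof of Theorem \ref{T-Whole}}\label{S-PfWhole}

In this section $x\in\bR^d$, the convolution $*$ is in $(t,x)$, and
$$
\Pi\psi(t,x)=\int_\cS\psi,\qquad u(t,x)=\frac\eta{|B|}\indc_I(t)\indc_{[-\frac12,\frac12)^d}(x).
$$
We define $Q,V,W,\phi,\vr,\beta$ by the same formulas as before. By Lemma \ref{L-Doeblin} we have $0\le Q\le P^n$, and \eqref{Split} and \eqref{Flux} remain valid.

Integration in $x$ turns these objects into their counterparts on the torus, which we mark with the index $\bT$. In particular $\vr$ is a probability density on $\bR^{1+d}$. It is bounded, because $Q1=1-\eta$ for the constant function $1$ on $\bR\times\bR^d\times\cS$. Since particles have speed one, $|x|\le Ct$ on the support of $\phi$.

\smallskip\noindent
\underline{Step 1: the characteristic function of $\vr$.}
For $\zeta=(\theta_0,\theta)\in\bR\times\bR^d$, let $\hat\psi(\zeta)=\iint e^{i(\theta_0t+\theta\cdot x)}\psi\,dt\,dx$. Set $q(\zeta)=\theta_0^2+|\theta|^2/d$ and $\lambda=\ln(1/|\zeta|)$. We claim that, as $\zeta\to0$,
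\begin{equation}\label{Char}
1-\hat\vr(\zeta)=\bar\tau\big(-i\theta_0+c_d\,q(\zeta)\lambda\big)+o(|\zeta|^2\lambda).
\end{equation}
Take the Fourier transform of $(\Id-P)\phi=u-u*\vr$, and integrate over $\cS$. Since $\int k(\xi,b',b)\,db'=-\d_\xi E(\xi,b)$, an integration by parts gives
\begin{equation}\label{Four}
|B|\,\hat u\,(1-\hat\vr)=\int_\cS\chi\,\hat\phi,\qquad
\chi=-i\vartheta\int_0^\infty e^{i\xi\vartheta}E(\xi,b)\,d\xi,
\end{equation}
where $\vartheta=\theta_0+\theta\cdot\om^+$. On $\cS$, the velocity $\om^+$ is uniformly distributed and independent of $|b|$. The function $\Phi(\xi)=\int_BE(\xi,b)\,db$ is a probability density with $\Phi(\xi)\sim c_d\xi^{-2}$. Splitting at $\xi=1/|\zeta|$, we get
$$
\int_0^\infty e^{i\xi\vartheta}\Phi(\xi)\,d\xi=1+i\vartheta\int_0^{1/|\zeta|}\xi\Phi(\xi)\,d\xi+O(|\zeta|).
$$
Therefore
$$
\int_\cS\chi=-i\theta_0+c_d\,q(\zeta)\lambda+o(|\zeta|^2\lambda).
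$$

We now replace $\hat\phi$ by $\hat\phi(0)=n/|B|$ in \eqref{Four}. We have $|\chi|\le C|\zeta|e(b)$, where $e(b)=\int E(\xi,b)\,d\xi$ has integral one. Also
$$
|\hat\phi-n/|B||\le CD(b),\qquad D(b)=\int_0^\infty\min(1,|\zeta|t)\,\phi_\bT(t,b)\,dt .
$$
The bound $\phi_\bT\le Cw$ gives $D\le C|\zeta|\lambda$. Moreover $\int_BD\le C|\zeta|$, because $\iint t\phi_\bT\,dt\,db<\infty$. Indeed, on the torus, $\int t\,\Pi Vu\,dt=\bar\tau$, and by \eqref{Int} each application of $P$ adds $\int_Be/|B|=1/|B|$ to this first moment. For every $A>0$, it follows that
$$
\int_\cS|\chi|\,|\hat\phi-n/|B||\le CA|\zeta|^2+C|\zeta|^2\lambda\int_{e>A}e(b)\,db .
$$
So this error is $o(|\zeta|^2\lambda)$. Since $|B|\hat u=\eta+O(|\zeta|)$, \eqref{Char} follows from \eqref{Four} and \eqref{Mean}.

\smallskip\noindent
\underline{Step 2: the renewal density.}
We follow the classical proof of the local limit theorem for densities \cite[XV.5]{Feller}. Let $a_j=\sqrt{j\ln j}$. By \eqref{Char}, for each fixed $\zeta$,
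$$
\hat\vr(\zeta/a_j)^j\,e^{-ij\bar\tau\theta_0/a_j}\to\exp\big(-\tfrac12\bar\tau c_d\,q(\zeta)\big).
$$
This convergence also holds in $L^1(d\zeta)$. To see this, note that \eqref{Char} gives $|\hat\vr(\zeta)|\le e^{-c|\zeta|^2\lambda}$ for $|\zeta|\le\eps$, with $\eps$ small. There are three regions.
\begin{itemize}
\item If $|\zeta|/a_j\le j^{-1/4}$, the left hand side is dominated by $e^{-c|\zeta|^2/4}$.
\item If $j^{-1/4}\le|\zeta|/a_j\le\eps$, it is at most $e^{-c\sqrt j}$, on a set of measure $O(a_j^{d+1})$.
\item The remaining region contributes an exponentially small amount, since $\hat\vr\in L^2$ and $\sup_{|\zeta|\ge\eps}|\hat\vr|<1$.
\end{itemize}
By Fourier inversion, $a_j^{d+1}\vr^{*j}(j\bar\tau+a_jz_0,a_jz)$ converges uniformly in $(z_0,z)$ to the centered Gaussian density with covariance $\bar\tau c_d\operatorname{diag}(1,\frac1d,\dots,\frac1d)$.

Let $U=\sum_{j\ge2}\vr^{*j}$. Keep only the terms with $|j\bar\tau-t|\le A\sqrt{t\ln t}$, for which $a_j^2\sim t\ln t/\bar\tau$. They form a Riemann sum in the variable $z_0$, with step equivalent to $\bar\tau/a_j$. Letting $t\to\infty$ and then $A\to\infty$, we obtain, for all fixed $\tau,y,z$,
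\begin{equation}\label{Low}
\liminf_{t\to\infty}\,\si_t^d\,U(t-\tau,\si_tz-y)\ge\cG(z)/\bar\tau .
\end{equation}

\smallskip\noindent
\underline{Step 3: conclusion.}
By linearity we may assume that $F^{in}\ge0$ and $\la F^{in}\ra=1$. Let $\psi=\phi*\beta\ge0$. By \eqref{Int} and \eqref{Mean}, $\iint\psi\,dt\,dx=\bar\tau$ identically on $\cS$. Hence $\iint\cJ_\tau\psi\,dy\,d\tau=\bar\tau E(s,b)$. By \eqref{Flux} and translation invariance,
$$
K_tF^{in}(x,\om,b,s)\ge\int_0^t\!\!\int_{\bR^d}\cJ_\tau\psi(y,\om,b,s)\,U(t-\tau,x-y)\,dy\,d\tau .
$$
Along any sequence $t\to\infty$, Fatou's lemma and \eqref{Low} yield
$$
\liminf\,\si_t^d\,K_tF^{in}(\si_tz,\om,b,s)\ge\cG(z)E(s,b)\qquad\text{a.e.}
$$
Both $\si_t^dK_tF^{in}(\si_t\,\cdot)$ and $\cG E$ are probability densities. Their $L^1$ distance is therefore twice the integral of $\big(\cG E-\si_t^dK_tF^{in}(\si_t\,\cdot)\big)_+$, which tends to zero by dominated convergence. \qed

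\begin{thebibliography}{99}

\bibitem{AN} K.B. Athreya, P. Ney, \emph{A new approach to the limit theory of recurrent Markov chains}, Trans. Amer. Math. Soc. \textbf{245} (1978), 493--501.

\bibitem{BBT} P. B\'alint, H. Bruin, D. Terhesiu, \emph{Periodic Lorentz gas with small scatterers}, arXiv:2107.10529.

\bibitem{CG} E. Caglioti, F. Golse, \emph{On the Boltzmann-Grad limit for the two dimensional periodic Lorentz gas}, J. Stat. Phys. \textbf{141} (2010), 264--317; arXiv:1002.1463.

\bibitem{CCEY} J.A. Ca\~nizo, C. Cao, J. Evans, H. Yolda\c{s}, \emph{Hypocoercivity of linear kinetic equations via Harris's Theorem}, Kinet. Relat. Models \textbf{13} (2020), 97--128.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem{Golse} F. Golse, \emph{On the periodic Lorentz gas and the Lorentz kinetic equation}, Ann. Fac. Sci. Toulouse \textbf{17} (2008), 735--749.

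\bibitem{Gouezel} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of correlations}, Israel J. Math. \textbf{139} (2004), 29--65.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{MS1} J. Marklof, A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem{MS2} J. Marklof, A. Str\"ombergsson, \emph{The Boltzmann-Grad limit of the periodic Lorentz gas}, Ann. of Math. \textbf{174} (2011), 225--298.

\bibitem{MS3} J. Marklof, A. Str\"ombergsson, \emph{The periodic Lorentz gas in the Boltzmann-Grad limit: asymptotic estimates}, Geom. Funct. Anal. \textbf{21} (2011), 560--647; arXiv:1008.3811.

\bibitem{MT} J. Marklof, B. T\'oth, \emph{Superdiffusion in the periodic Lorentz gas}, Comm. Math. Phys. \textbf{347} (2016), 933--981.

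\bibitem{Nummelin} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 309--318.

\bibitem{Pieroni} F. Pieroni, \emph{Convergence to the equilibrium for the kinetic transport equation in the two-dimensional periodic Lorentz Gas}, arXiv:2504.06839.

\bibitem{Sarig} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. \textbf{150} (2002), 629--653.

\bibitem{St} A. Str\"ombergsson, \emph{On the probability of a random lattice avoiding a large convex set}, Proc. London Math. Soc. \textbf{103} (2011), 950--1006.

\bibitem{SV} D. Sz\'asz, T. Varj\'u, \emph{Limit laws and recurrence for the planar Lorentz process with infinite horizon}, J. Stat. Phys. \textbf{129} (2007), 59--80.

\end{thebibliography}

\end{document}
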